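# Symplectic field theory of Legendrian links in all genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the full symplectic field theory of a Legendrian link in standard contact $\mathbb R^3$, with no restriction on the genus, the number of boundary components, or the number of positive punctures. We prove that its differential squares to zero and that it is a Legendrian isotopy invariant. After the Reeb chords are inverted, the theory becomes a graded Goldman–Turaev Lie bialgebra twisted by a potential. Decomposable Lagrangian fillings induce maps to their own Goldman–Turaev bialgebras.

## 1. Introduction

Symplectic field theory (SFT) [EGH] should assign to a Legendrian link $\Lambda\subset\mathbb R^3$ an invariant that counts all rigid holomorphic curves in $\mathbb R\times\mathbb R^3$ with boundary on $\mathbb R\times\Lambda$. Cieliebak, Latschev and Mohnke [CL] proposed cancelling the boundary degenerations of such curves with string topology. The following truncations of this theory are known.

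- Chekanov [Che] and Eliashberg count disks with one positive puncture.
- Ng [Ng2] counts all disks, for knots. For links he obtains an $L_\infty$ algebra and proves invariance through its binary bracket [Ng3].
- Dukic [Du] takes the first step in Euler characteristic, for knots. Her invariant includes disks with two positive punctures and annuli with one.

Avdek [Av] proved that in plat position every rigid curve is a disk with at most two positive punctures. He notes that the full invariant "is yet to be rigorously defined", and that his theorem does not supply a definition, invariance, or functoriality. We supply the first two, and treat the third for decomposable fillings.

Put $\Lambda$ in plat position. Let $\mathcal A$ be its Chekanov–Eliashberg algebra over $\mathbb Q$, and let $\mathfrak g$ be the space of cyclic words modulo constant loops. A cyclic word $w$ is a closed string on $\mathbb R\times\Lambda$ with negative ends at Reeb chords. Give it degree $\deg w-1$, give $\hbar$ degree $-2$, and put
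$$\mathbf S=\prod_{g,k\ge0}\hbar^g\operatorname{Sym}^k(\mathfrak g[-1]).$$
The *SFT differential* $\mathbf D$ on $\mathbf S$ has two parts. One glues all positive punctures of a rigid curve, of any topological type, to letters of the strings. The other resolves a crossing of the strings. Each term carries the power of $\hbar$ that makes its degree $-1$. Section 4 gives the formula with signs.

A *dg involutive Lie bialgebra* is a complex with a Lie bracket and a Lie cobracket $\delta$, both chain maps of degree $0$, such that $\delta$ is a 1-cocycle and $[\,,]\circ\delta=0$. These axioms are equivalent to $(\partial+\delta+\hbar[\,,])^2=0$ on $\mathbf S$ [CFL].

**Theorem A.** $\mathbf D^2=0$. More precisely, $\mathbf D=\partial+\delta+\hbar[\,,]$ for a dg involutive Lie bialgebra structure on $\mathfrak g$, where $\partial$ is the Chekanov–Eliashberg differential.

**Theorem B.** Plats of Legendrian isotopic links give dg involutive Lie bialgebras joined by a zigzag of quasi-isomorphisms. In particular, $H_*(\mathbf S,\mathbf D)$ is a Legendrian isotopy invariant.

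**Theorem C.** Let $\mathcal B$ be $\mathcal A$ with all Reeb chords inverted. There is an algebra map $\mathcal A\to\mathcal B$, injective on $\mathfrak g$, that carries $[\,,]$ and $\delta$ to the graded Goldman–Turaev operations, which count no curves. It carries $\partial$ to $[W,\cdot\,]$ for an element $W$ with $\delta W=0$.

**Theorem D.** Let $L$ be an oriented exact Lagrangian filling of $\Lambda$ built from isotopies, saddles and minima [EHK]. There is a $\mathbb Z/2$-graded dg algebra map from $\mathcal A$ to the fundamental groupoid algebra of $L$ that sends base point variables to boundary loops, up to sign. It induces a Lie bialgebra map from $H_*(\mathfrak g)$ to the Goldman–Turaev bialgebra of $L$.

Theorems A–C also hold with one open string (Section 8), which is the setting of [Du]. Theorem D is an all-genus analogue, for these fillings, of the conjectural second-order augmentation in [Du].

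**Scope.** Constant loops are set to zero as in [CL], whereas Dukic keeps them at first order. Signs and cobordism maps are defined combinatorially and are not compared with analytic ones. As in [Ng2] and [Du], curves are counted on preferred representatives of the isotopy class. I do not know whether the invariant separates links with the same Chekanov–Eliashberg algebra.

The method is to encode the curves and the string corrections together in one linear system of matrix equations. All four theorems then follow by refactoring matrices.

## 2. Plats and their curves

A *diagram* has $2n$ strands, in positions numbered from the top. They run through a word in the crossings $\sigma_k$ of positions $k,k+1$. At each end, strands $2j-1$ and $2j$ are joined at a *tip*. The descending strand at a crossing is on top, so the left and right quadrants are positive.

Every Legendrian link is isotopic to one with a plat front, given by a word $\beta$. By [Ng1] we may then take its Lagrangian projection to be the diagram with word $\beta\sigma_1\sigma_3\cdots\sigma_{2n-1}$. We call this a *Legendrian plat*.

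Orient the diagram and put a base point on each component. Choose an integer Maslov potential $m$. It is even exactly on rightward strands, drops by one when a tip is passed counterclockwise, and may jump at base points. Isotopies carry these choices along.

Let $\mathcal A$ be the path algebra with a vertex and an invertible loop $t_i$ for each component, and an arrow $q$ for each crossing. Words are read from left to right. A path enters $q$ at the overcrossing $q^+$ and leaves at the undercrossing $q^-$. It enters $t_i$ at a point $t_i^+$ just before the base point and leaves at a point $t_i^-$ just after it. These *half-edges* are linearly ordered along each component, from $t_i^-$ to $t_i^+$. Put $\deg x=m(x^+)-m(x^-)$.

**Proposition 2.1** ([Av], with [ENS] for the lifting of polygons). *For a Legendrian plat, the rigid curves with nonconstant projection are exactly the lifts of the embedded polygons with convex corners that are bounded by two $x$-monotone paths. The two ends of such a polygon are tips or positive corners. All its other corners are negative.*

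We recall why higher topology does not occur. A connected curve with domain $\Sigma$ has expected dimension, modulo translation,
$$\operatorname{ind}=b_1(\Sigma)-2-\deg(\text{boundary words}),$$
where a positive puncture at $q$ has degree $-1-\deg q$. The outside of each tip is the unbounded region, so tips are passed counterclockwise. Following $m$ along the boundary gives
$$\operatorname{ind}=b_1(\Sigma)-2+\#\{\text{positive punctures}\}+\#\{\text{passages through tips}\}.$$
By the open mapping theorem, the leftmost and rightmost points of the projection are tips or positive punctures. Hence $\operatorname{ind}\ge b_1(\Sigma)$.

The same bound holds for connected buildings with nonconstant projection. Indeed, no component with nonconstant projection has a negative puncture at an extreme point, so a positive puncture there survives gluing. Broken curves therefore hide no further contributions. Covers of trivial strips are not counted, as in [Ng2, Du].

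## 3. Cyclic words and string operations

We allow coefficients in an auxiliary Grassmann algebra. After multiplying by odd parameters, we may assume that all cyclic words and derivations in a formula are even. The odd cases follow by the Koszul rule. We abbreviate $(-1)^{\deg x}$ to $(-1)^x$.

Let $\mathcal A$ be a graded path algebra with some arrows inverted. Write $|w|$ for the class of $w$ modulo supercommutators. Let $\mathfrak g(\mathcal A)$ be the span of these classes modulo those of the vertex idempotents. It has a basis of nonempty cyclically reduced cyclic words, omitting even powers of odd words. Thus adjoining or inverting arrows is injective on $\mathfrak g$.

Let $\mathsf d$ be the universal even derivation. For even $f\in\mathfrak g$, define $f_x$ and $\mu_h$ by
$$\mathsf df=\sum_x|\mathsf dx\,f_x|,\qquad \mu_{x^+}=xf_x,\qquad \mu_{x^-}=-(-1)^xf_xx .$$
For an even derivation $\xi$, let $\sum u\,\mathsf dx\,v$ be the part of $\mathsf d(\xi x)$ that involves $\mathsf dx$. Its *divergence* is
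$$\operatorname{Div}\xi=\sum_x\sum(-1)^{x(1+v)}|u|\otimes|v|\in\mathfrak g\otimes\mathfrak g .$$
Terms with $\mathsf dx$ at either end of the word contribute nothing.

Call a change of generators *triangular* if, for some ordering of the arrows, it replaces each uninverted arrow $x$ by $axb+y$. Here $a,b,y$ involve only earlier arrows, and $a,b$ are invertible.

**Lemma 3.1.** *Triangular changes of generators preserve $\operatorname{Div}$.*

*Proof.* The divergence is the supertrace, over $\mathcal A\otimes\mathcal A^{op}$, of the matrix $M$ by which $\xi$ acts on the $\mathsf dx$. A change with Jacobian $J$ replaces $M$ by $JMJ^{-1}+\xi(J)J^{-1}$. The last matrix is triangular. Its diagonal entries have the form $u\otimes1+1\otimes v$, which is zero in $\mathfrak g\otimes\mathfrak g$. ∎

Suppose now that the half-edges at each vertex are linearly ordered. Let $\operatorname{sg}(h,h')$ be $1$ if $h<h'$, $-1$ if $h>h'$, and $0$ otherwise. Put
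$$c_h=\tfrac12\sum_{h'}\operatorname{sg}(h,h')\mu_{h'},\qquad \xi^{\rm str}_f(x)=c_{x^+}x-xc_{x^-}.\tag{3.1}$$
The *string operations* are $[f,g]=\xi_f^{\rm str}(g)$ and $\delta f=\operatorname{Div}\xi_f^{\rm str}$. This is a graded Fock–Rosly formula [FR]; compare [ANPS]. The description of the Turaev cobracket as a divergence comes from [AKKN].

To compute these operations, write $w=y_1\cdots y_k$ in letters $x^{\pm1}$, each made even by a parameter. Let $w_j$ be the rotation that starts at $y_j$. The $j$th *junction* runs from the exit half-edge of $y_{j-1}$ to the entry half-edge of $y_j$. A junction $a\to b$ contributes $w_j$ to $\mu_b$ and $-w_j$ to $\mu_a$. In particular,
$$\textstyle\sum_h\mu_h=0.\tag{3.2}$$
For junctions $j=(a\to b)$ and $l=(a'\to b')$, put
$$\iota(j,l)=\tfrac12\big(\operatorname{sg}(b',b)-\operatorname{sg}(b',a)-\operatorname{sg}(a',b)+\operatorname{sg}(a',a)\big).$$
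Then
$$[w,w']=\sum_{j,l}\iota(j,l)\,|w_jw'_l|,\qquad \delta w=\sum_{j\ne l}\iota(j,l)\,|y_j\cdots y_{l-1}|\otimes|y_l\cdots y_{j-1}|.\tag{3.3}$$
The first formula is immediate from (3.1). For the second, consider the terms $w_jx$ and $-xw_j$ of $\xi_w^{\rm str}(x)$.

- A factorization $w_j=uxv$ contributes $|u|\otimes|xv|$ and $-|ux|\otimes|v|$, respectively.
- A factorization $w_j=ux^{-1}v$ contributes $-|ux^{-1}|\otimes|v|$ and $|u|\otimes|x^{-1}v|$.

Summing with the coefficients from (3.1) gives (3.3).

For four distinct half-edges, $\iota$ is the intersection number of two chords of a disk. For a link, this disk is a component of $\mathbb R\times\Lambda$ cut along its base point. So (3.3) is the operation of resolving crossings of strings.

**Proposition 3.2.** *The string operations make $\mathfrak g$ an involutive Lie bialgebra. If all arrows are even and invertible, it is the Goldman–Turaev bialgebra of the oriented surface with a disk for each vertex and a band for each arrow.*

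*Proof.* We use the theorem that nontrivial free loops on an oriented surface span an involutive Lie bialgebra, whose operations resolve intersections and self-intersections [Go, Tu, Cha].

Suppose first that no arrow occurs twice among the inputs of an identity. Make each letter even using its own parameter. The corresponding loops meet only in the vertex disks, and (3.3) gives exactly the formulas of Goldman and Turaev. Distinct cyclic words in these letters are distinct nontrivial loops. The identity therefore holds formally in the letters, and the parameters can be cancelled.

In general, replace each arrow $x$ by several copies, one for each occurrence. Order their ends arbitrarily at $x^+$. At $x^-$ use the opposite order if $x$ is even and the same order if $x$ is odd. It suffices to show that the map $\pi$ identifying the copies preserves both operations.

The new function $\operatorname{sg}$ is the pullback of the old one plus a term comparing copies of the same half-edge. The pulled-back part commutes with $\pi$ by (3.3). By our choice of orders, the other part adds
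$$\pm\tfrac12\big(x''f_{x''}x'-x'f_{x''}x''\big)$$
to $\xi_f^{\rm str}(x')$, for each other copy $x''$ of the same arrow. This is killed by $\pi$. So is its divergence, because the displayed letters $x'$ stand at the ends of words and the terms from differentiating $f_{x''}$ cancel in pairs.

When all arrows are even, the copies are parallel bands inside the original band. Then $\pi$ comes from an inclusion of surfaces, which proves the last assertion. ∎

## 4. The linear system

A vertical slice of a diagram meets $2n$ strands, with potentials $m_k$. We use matrices whose $(k,l)$ entry has parity $m_k+m_l$ and consists of paths from the component of strand $k$ to that of strand $l$. Put $\operatorname{str}M=\sum_k(-1)^{m_k}|M_{kk}|$.

Reading the diagram from left to right gives invertible matrices $g_1,\dots,g_N$, called its *factors*. A crossing gives the identity matrix with the block
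$$X(q)=\begin{pmatrix}q&1\\1&0\end{pmatrix}$$
in positions $k,k+1$, as in [Ka]. We denote this factor by $X_k(q)$. A base point gives a diagonal matrix with entry $t$ on a rightward strand, or $t^{-1}$ on a leftward strand.

**Ends.** Group the strands at an end into the pairs joined by tips, listing the upper strand first. Call a $2\times2$ block *special* if it has the form $\left(\begin{smallmatrix}\alpha&0\\ \gamma&\alpha\end{smallmatrix}\right)$. Fix an odd parameter $\epsilon$. Let $\hat\epsilon$ have the diagonal block $(-1)^m\epsilon E_{12}$ on each pair, where $m$ is the potential of the upper strand.

Products of special blocks are special. A special diagonal block has supertrace zero. If $Y$ is special, then so is $\hat\epsilon Y-Y\hat\epsilon=\pm\epsilon\gamma I$.

- At a *standard left end* we require $\Psi-\hat\epsilon$ to be block lower triangular with special diagonal blocks.
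- We also allow a *nested left end*, where four consecutive positions, numbered locally, are paired as $\{1,4\}$ and $\{2,3\}$. The condition is the same, except that all four blocks involving only these two pairs must be special.
- At a *right end* we impose the left condition on the transposed array.

Factors and end conditions together form a *system*. A *solution* is an even derivation $\xi$ together with matrices $\Psi_0,\dots,\Psi_N$ that satisfy the end conditions and
$$\xi(g_a)=\Psi_{a-1}g_a-g_a\Psi_a.\tag{4.1}$$
Its *momentum* is
$$\theta=\sum_a\theta(g_a),\qquad \theta(g_a)=\tfrac12\operatorname{str}\big(\Psi_{a-1}\,\mathsf dg_a\,g_a^{-1}+\Psi_a\,g_a^{-1}\mathsf dg_a\big).$$

**Lemma 4.1.** *Suppose at most one end of the diagram is nested. For each even $f\in\mathfrak g$ there is a unique solution with $\theta=\mathsf df$ and $\xi(t_i)=0$.*

*Proof.* At a crossing, write the blocks of $\Psi_{a-1}$ and $\Psi_a$ as $\left(\begin{smallmatrix}c_1&l\\ r&c_2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}c_1'&l'\\ r'&c_2'\end{smallmatrix}\right)$. On this block, (4.1) and the momentum condition say
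$$l'=r=(-1)^{m(q^+)}f_q,\qquad c_1-c_2'=qr,\qquad c_1'-c_2=rq,\tag{4.2}$$
$$\xi(q)=l-r'+c_1q-qc_1'.\tag{4.3}$$
Outside the block, $\Psi_a$ agrees with $g_a^{-1}\Psi_{a-1}g_a$.

Consequently the entries above the diagonal propagate uniquely from left to right. The entries below it propagate uniquely from right to left. A standard end prescribes the initial values of one of these families. Once that family is known, the other end prescribes the initial values of the other.

The diagonal entries form a function $c$ on the arcs between half-edges, and the end conditions say that $c$ is unchanged at tips. In either orientation, (4.2) says that $c$ drops by $\mu_h$ on passing $h=q^\pm$. At a base point, again in either orientation, the equations are
$$\xi(t)=c^{\rm before}t-tc^{\rm after},\qquad \theta(g_a)=\tfrac12\big|\mathsf dt\,(t^{-1}c^{\rm before}+c^{\rm after}t^{-1})\big|.\tag{4.4}$$
They force $c^{\rm after}=f_tt=-\mu_{t^-}$ and $c^{\rm before}=tf_t=\mu_{t^+}$. These values are consistent by (3.2). Finally, (4.3) determines $\xi(q)$. ∎

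By linearity, the derivation in Lemma 4.1 has the form $\xi_f+\epsilon\partial$. Define
$$[f,g]=\xi_f(g),\qquad \delta f=\operatorname{Div}\xi_f,\qquad \mathbf D=\partial+\delta+\hbar[\,,].$$

**Identification with the curve count.** The mean of the two values of $c$ at $h$ is $c_h$. Also $c_1q-qc_1'=c_2'q-qc_2$ by (4.2). Averaging gives
$$\xi(q)=l-r'+\xi_f^{\rm str}(q).\tag{4.5}$$
For $i<k$ and $j>k+1$, the propagation rules are
$$\Psi'_{ik}=\Psi_{i,k+1}+\Psi_{ik}q,\quad \Psi'_{i,k+1}=\Psi_{ik},\quad \Psi'_{kj}=\Psi_{k+1,j},\quad \Psi'_{k+1,j}=\Psi_{kj}-q\Psi_{k+1,j}.$$
These are the rules for extending half-polygons across a crossing, as in [Si].

Thus $l$ counts the monotone polygons whose right end is at $q$. Likewise $r'$ counts those whose left end is at $q$. The other end has weight $\pm\epsilon$ if it is a tip, and $\pm f_{q'}$ if it is a positive corner at $q'$.

Hence $\partial$ is the Chekanov–Eliashberg differential. Its signs are those of [Ng1], up to a sign at each tip. The polygons with two positive corners enter the bracket by gluing one corner to each of two strings. No polygon has both a positive and a negative corner at the same crossing. So they enter $\delta$ exactly by gluing both positive corners to one string. By Proposition 2.1 and (3.3), $\mathbf D$ is the SFT differential of Section 1.

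**Lemma 4.2.** *For a Legendrian plat, $\operatorname{Div}\partial=0$ and $\partial^2=0$.*

*Proof.* The letter $q$ does not occur in $\partial q$, which gives the first claim. The second is Chekanov's theorem, and we check it with our signs.

The right tips only add terms without chords to the differentials of the last $n$ crossings. Those crossings occur in no differential, so we may omit these terms. Then all $\Psi_a$ are strictly upper triangular when $f=0$.

Take two such solutions $(\xi,\Psi)$ and $(\tilde\xi,\tilde\Psi)$ with independent odd parameters. Put $F_a=\xi\tilde\Psi_a-\tilde\xi\Psi_a-[\Psi_a,\tilde\Psi_a]$. Then $F_0=0$ and $[\xi,\tilde\xi](g_a)=F_{a-1}g_a-g_aF_a$. If $F_{a-1}=0$, then $F_a=-g_a^{-1}[\xi,\tilde\xi](g_a)$ is both lower triangular and strictly upper triangular, so it vanishes. By induction, $[\xi,\tilde\xi]=0$. ∎

## 5. Changing the system

A *morphism of systems with potential $W$* is an algebra map $\phi$ with the following properties.

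- It fixes the $t_i$ and is injective on $\mathfrak g$.
- Every solution with momentum $\theta$ gives a solution of the target, whose derivation extends the given one, has the same divergence, and has momentum $\phi(\theta)+\mathsf d(\epsilon W)$.

Morphisms compose. By uniqueness in Lemma 4.1, they preserve $[\,,]$ and $\delta$, and satisfy $\phi\partial=(\partial+\xi_W)\phi$. A morphism is *strict* if $W=0$.

Rotating a diagram by $\pi$ inverts its factors and reverses the order of the factors and of the positions. This exchanges left and right end conditions, and changes the signs of $q$, $\epsilon$ and $\theta$. So each statement below about one end also holds at the other.

Replacing adjacent factors $g,h$ by $gh$ gives a bijection on solutions. Substituting (4.1) gives
$$\theta(gh)-\theta(g)-\theta(h)=\tfrac12\operatorname{str}\big(g^{-1}\xi(g)\,\mathsf dh\,h^{-1}-g^{-1}\mathsf dg\,\xi(h)h^{-1}\big).\tag{5.1}$$
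The right side comes from the standard two-form on a product of groups, used for braids in [Me]. It vanishes in two cases:

- one factor is a permutation matrix;
- both are upper triangular, or both lower triangular, and each diagonal entry equals $1$ in at least one of them.

We may therefore merge and split factors freely in these cases. This has three consequences.

**Braid relations.** We have $X_k(q)=(1+qE_{k,k+1})P_k$ with $P_k$ a permutation matrix. A reduced word therefore merges to a product of matrices $1+qE_{ij}$, one for each crossing of strands $i<j$, followed by a permutation. In particular, distant crossings commute and
$$X_1(a)X_2(b)X_1(c)=X_2(c)X_1(b+ac)X_2(a).$$
By Lemma 3.1, braid relations give strict isomorphisms.

**Base points.** Moving a base point through a crossing multiplies $q$ on one side by $t^{\pm1}$. At a left tip, write $\operatorname{diag}(t,1)=\operatorname{diag}(t,t)\operatorname{diag}(1,t^{-1})$. The right side of (5.1) vanishes for this product. The special block $\operatorname{diag}(t,t)$ preserves the end condition and has zero momentum, so it can be deleted. Thus moving base points gives strict isomorphisms.

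**Pushing.** An upper unitriangular factor $U$ moves to the right by
$$U\,X_k(q)=X_k(q+U_{k,k+1})\,U',$$
where $U'$ is upper unitriangular and $U'_{k,k+1}=0$. It passes diagonal factors by conjugation. Lower unitriangular factors move to the left in the same way.

At a standard left end, the allowed matrices $\Psi-\hat\epsilon$ form an algebra closed under $[\hat\epsilon,\cdot\,]$. This algebra contains every lower unitriangular $U$. So such a first factor can be deleted, and the momentum drops by $\theta(U)=\mathsf d\operatorname{str}(\hat\epsilon U)$.

Likewise, an upper unitriangular factor can be deleted at a standard right end. The resulting potential is linear in the entries $U_{2j-1,2j}$. It vanishes if $U$ has just been pushed through $\sigma_1\sigma_3\cdots\sigma_{2n-1}$.

**Lemma 5.1.** *Suppose the right end is standard. Each change below, made on four positions belonging to two adjacent pairs, gives a morphism from the old system to the new one.*

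| | old left end | new left end | inserted prefix |
|---|---|---|---|
| (a) | standard | standard | $\sigma_2\sigma_1\sigma_3\sigma_2$ |
| (b) | standard | nested | $\sigma_1\sigma_2$ or $\sigma_3\sigma_2$ |
| (c) | nested | standard | $\sigma_2\sigma_1$ or $\sigma_2\sigma_3$ |

*The morphisms (a) and (b) are strict. In (c), the potential comes from pushing $1-bE_{34}$ or $1-bE_{12}$, respectively, to the right end, where $b$ is a new crossing. Whenever the potential vanishes, the new algebra is freely generated over the old one by pairs $y,\partial y$.*

*Proof.* Identify strands through the prefix, so that permutation matrices can be omitted. The conditions outside the four positions are unaffected.

*(a), (b).* Order the two pairs as at the old end. An old solution has there the form $\Psi=\left(\begin{smallmatrix}A&0\\ B&D\end{smallmatrix}\right)$. The prefix merges to $g=\left(\begin{smallmatrix}1&0\\ Y&1\end{smallmatrix}\right)$. In (a), the four new crossings are the entries of $Y$. In (b),
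$$Y=\begin{pmatrix}a&b\\0&0\end{pmatrix}\quad\text{or}\quad Y=\begin{pmatrix}0&b\\0&a\end{pmatrix}.$$
The matrix at the new end must be
$$g\Psi g^{-1}+\xi(g)g^{-1}=\begin{pmatrix}A&0\\ B+YA-DY+\xi Y&D\end{pmatrix}.$$
Its lower left block must vanish in (a) and must be special in (b). Both shapes of $Y$ in (b) are complementary to the special blocks. So in each case this condition defines $\xi Y$. The prefix has zero momentum, since $\mathsf dg$ is strictly block lower triangular.

*(c).* Order the pairs as at the new end. The prefix refactors as
$$Z=\begin{pmatrix}1&Y\\0&1\end{pmatrix},\qquad Y=\begin{pmatrix}b&0\\a&b\end{pmatrix},$$
followed by $1-bE_{34}$ or $1-bE_{12}$ in the positions of the old end. Push this last factor to the right end and delete it. This is a triangular change of generators. Let $\phi$ send the old crossings to the changed ones.

An old solution has $\Psi=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ at its left end, where $A-\hat\epsilon$, $B$, $C$ and $D-\hat\epsilon$ are special. Define
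$$\xi Y=AY-YD+YCY-B.$$
This block is special, so it defines $\xi a$ and $\xi b$. Then
$$Z\Psi Z^{-1}+\xi(Z)Z^{-1}=\begin{pmatrix}A+YC&0\\ C&D-CY\end{pmatrix}$$
satisfies the standard condition. Also $\theta(Z)=\operatorname{str}(C\,\mathsf dY)=0$.

In every case, the new letters occur in $\xi Y$ only at the ends of words. They therefore add nothing to the divergence.

Finally take $f=0$. In (b) and (c), the formulas give $\partial b=\pm a+(\text{terms without }a)$. In (a), they give $\partial Y_{12}=\pm Y_{22}$ and $\partial Y_{11}=\pm Y_{21}$, up to terms containing neither $Y_{21}$ nor $Y_{22}$. This proves the last assertion. ∎

## 6. Proofs of Theorems A and C

Start with any diagram whose ends are standard. Invert its leftmost crossing $q$ and factor
$$X(q)=\begin{pmatrix}1&0\\q^{-1}&1\end{pmatrix}\begin{pmatrix}q&0\\0&-q^{-1}\end{pmatrix}\begin{pmatrix}1&q^{-1}\\0&1\end{pmatrix}.\tag{6.1}$$
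This is the matrix form of the pinch move [EHK, GSW], which we apply to chords of every degree.

The factorization preserves momentum. The last two factors merge freely. For the remaining merge, (5.1) equals
$$\pm\tfrac12\big|\xi(q^{-1})\,\mathsf dq-\mathsf d(q^{-1})\,\xi q\big|,$$
which is zero because $q^{-1}\xi q$ and $q^{-1}\mathsf dq$ are even.

Push the two unitriangular factors to the ends and delete them. Only later crossings change, and they change triangularly. Repeat with each crossing from left to right. This gives a morphism $\phi:\mathcal A\to\mathcal B$, with some potential $W$, to a system whose factors are all diagonal.

At a factor $\operatorname{diag}(q,-q^{-1})$, the diagonal part of (4.1) reads
$$\xi(q)=c_1q-qc_1'=c_2'q-qc_2.\tag{6.2}$$
So we may define $r=q^{-1}(c_1-c_2')=(c_1'-c_2)q^{-1}$. The momentum of this factor is then $(-1)^{m(q^+)}|\mathsf dq\,r|$. These are the diagonal equations in (4.2), together with (4.3) without the terms $l-r'$. Hence a solution of the diagonal system with momentum $\mathsf df$ and $\xi(t_i)=0$ has $\xi=\xi_f^{\rm str}$.

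It follows that $\xi_f+\epsilon\partial$ extends to $\xi^{\rm str}_{\phi f+\epsilon W}$, with the same divergence. In terms of the string operations on $\mathfrak g(\mathcal B)$,
$$\phi[f,g]=[\phi f,\phi g],\quad \phi^{\otimes2}\delta f=\delta\phi f,\quad \phi\partial f=[W,\phi f],\quad \delta W=\phi^{\otimes2}\operatorname{Div}\partial.\tag{6.3}$$
With Lemma 4.2, this proves Theorem C. If one end is nested, we obtain (6.3) by first applying Lemma 5.1(c).

**Proposition 6.1.** *Suppose a diagram has at most one nested end, and that $\partial^2=0$ and $\operatorname{Div}\partial=0$. Then $\mathfrak g$ is a dg involutive Lie bialgebra.*

*Proof.* By (6.3), $\mathfrak g$ embeds in the involutive Lie bialgebra of Proposition 3.2. The operator $[W,\cdot\,]$ is a derivation of the bracket by the Jacobi identity. It is a coderivation of $\delta$ by the cocycle identity and $\delta W=0$. ∎

With Lemma 4.2, this proves Theorem A.

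## 7. Invariance

We need a Legendrian analogue of Birman's theorem on plats [Bi].

**Proposition 7.1.** *Plat fronts of Legendrian isotopic links are related by the following moves on the front word. In (M2) and (M3), indices may be shifted by an even number.*

- **(M1)** *The positive braid relations.*
- **(M2)** *Insertion or deletion of $\sigma_2\sigma_1\sigma_3\sigma_2$ at either end.*
- **(M3)** *$\sigma_2\sigma_1\beta\leftrightarrow\sigma_2\sigma_3\beta$ and $\beta\sigma_1\sigma_2\leftrightarrow\beta\sigma_3\sigma_2$.*
- **(M4)** *Addition of two strands at the bottom with prefix $\sigma_{2n}$, or at the top with prefix $\sigma_2$, and the inverse moves.*

*Proof.* Given a generic front, choose generic $x$-monotone arcs from the left cusps to the far left and from the right cusps to the far right. Pulling the cusps along these arcs gives a plat. Each arc becomes a *finger* of two parallel strands.

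*Step 1: the choice of arcs does not matter.* By symmetry it suffices to change one left arc. Its finger follows a route through a fixed word $\alpha$ formed by the other strands. Let gap $k$ lie between strands $k$ and $k+1$ of that word. A route starts in an even gap, takes steps to adjacent gaps, and avoids gap $k$ at each letter $\sigma_k$.

We show by induction on the length of $\alpha$ that only the final gap matters. If $\alpha$ is empty, call the even gaps *free*. If $\alpha$ ends in $\sigma_k$, call all gaps except $k$ free. For a free gap $g$, the routes that end in $g$ and take no step after $\alpha$ form a single class $[g]$, by induction. We have three facts.

1. A step between free gaps $g,g'$ takes $[g]$ to $[g']$, because distant crossings commute.
2. Two steps across a non-free gap $k$ take $[k\mp1]$ to $[k\pm1]$. This is (M2) if $\alpha$ is empty, and (M1) otherwise.
3. The steps from $[k-1]$ and $[k+1]$ into a non-free gap $k$ give the same class, which we call $[k]$. If $\alpha$ is empty, this is (M3). Otherwise, by induction, the two routes may be taken to end in $(k\to k\mp1)\,\sigma_k\,(k\mp1\to k)$. These differ by (M1).

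Thus every step takes $[g]$ to $[g']$, which completes the induction.

*Step 2: Reidemeister moves.* Fronts of isotopic links differ by planar isotopy and the three Legendrian Reidemeister moves [Sw]. With suitable arcs, planar isotopies and type III moves change the plat by (M1). A type II move does not change the plat if the arc follows the moving cusp.

A type I move adds a swallowtail above or below a strand $s$. Call its side *outer* if it faces away from the other branch of the left cusp of $s$. Using the moves already treated, we may assume that the original front is a plat. We may also assume that the left cusp of $s$ is the top cusp if $s$ is its upper branch, and the bottom cusp otherwise. By moves of types II and III, slide the swallowtail along $s$ to the left of all crossings. If it is on the outer side, the move is now (M4).

For the inner side, let $F^b$ be the front $F$ with an inner swallowtail $b$. Add an outer swallowtail $a$ to its left. Then $F\sim F^a$ and $F^b\sim F^{ab}$. In $F^a$, the strand carrying $b$ starts at the new left cusp of $a$, and $b$ lies on its outer side. So $F^a\sim F^{ab}$ as well. ∎

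*Proof of Theorem B.* Adjoining free generators $y,\partial y$ to a dg algebra is a quasi-isomorphism on $\mathfrak g$. Indeed, let $h$ be the derivation sending $\partial y$ to $y$ and all other generators to zero. Then $[\partial,h]$ multiplies a word by its number of new letters. So the strict morphisms of Lemma 5.1 are quasi-isomorphisms whenever $\partial^2=0$ on the target.

We now treat the moves, first sliding the base points out of the way. Move (M1) gives strict isomorphisms.

*(M2).* At the left end this is Lemma 5.1(a). At the right end, braid relations move $\sigma_2\sigma_1\sigma_3\sigma_2$ past the final $\sigma_1\sigma_3\cdots\sigma_{2n-1}$. Then the rotated form of Lemma 5.1(a) applies.

*(M3) at the left end.* By Lemma 5.1(c), both plats receive a morphism from the same nested diagram. The potentials vanish because the word ends in $\sigma_1\sigma_3\cdots\sigma_{2n-1}$. The nested diagram inherits all the axioms from either plat.

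*(M3) at the right end.* On the four relevant strands, the two diagram words end in $\sigma_1\sigma_2\sigma_1\sigma_3$ and $\sigma_3\sigma_2\sigma_3\sigma_1$. The rotated form of Lemma 5.1(b) appends $\sigma_2\sigma_1$ to the first and $\sigma_2\sigma_3$ to the second, and makes the right end nested. Both results are reduced words for the half twist on four strands. Up to braid relations, both plats therefore map strictly to a single system $\mathcal E$.

We check the hypotheses of Proposition 6.1 for $\mathcal E$. Strict morphisms preserve divergence, so $\operatorname{Div}\partial=0$. Next, write the product of the six factors of the half twist as $UP$, with $U$ unitriangular and $P$ a permutation. In either reduced word, the crossing of strands $i<j$ equals $U_{ij}$ plus a polynomial in entries of $U$ nearer the diagonal. The first plat supplies the crossings of the strand pairs $12,13,23,14$. The second supplies $34,24,23,14$. So their images generate the algebra of $\mathcal E$, and $\partial^2=0$ there.

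*(M4).* Consider the bottom version. The new diagram word is the old one with prefix $\sigma_{2n}\sigma_{2n+1}$. By Lemma 5.1(c), it receives a morphism from the diagram with a nested left end, the old word, and two uncrossed strands at the bottom. The pushed matrix is supported on the old strands, so the potential vanishes.

Number the last four positions $1,\dots,4$. On the uncrossed strands, the right end condition gives $\Psi_{43}=(-1)^{m_3}\epsilon$ and $\Psi_{33}=\Psi_{44}$. The nested left end then gives
$$\Psi_{12}=\Psi_{43}=(-1)^{m_1}\epsilon,\qquad \Psi_{11}=\Psi_{44}=\Psi_{33}=\Psi_{22}.$$
This is the standard condition on the old strands. Deleting the last two rows and columns therefore turns a solution into a solution for the old plat, with the same derivation and momentum. So the identity is a strict isomorphism. The top version is the same, with prefix $\sigma_2\sigma_1$ and the equation $\Psi_{34}=\Psi_{21}$.

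This gives the zigzag. Finally, filter $\mathbf S$ by $k+2g$. The filtration is complete, and the associated graded differential is $\partial$. Each map in the zigzag therefore induces an isomorphism on $H_*(\mathbf S,\mathbf D)$. ∎

**Example.** Both operations can be nonzero on homology. Take the $(2,5)$ torus knot, with front word $\sigma_2^5$ and base point on the top strand. Its crossings $q_1,\dots,q_5$ are cycles of degree zero. No polygon has positive corners at two of $q_1,q_3,q_5$. Their half-edges occur in the order $q_1^+,q_3^+,q_5^+,q_1^-,q_3^-,q_5^-$. By (3.3),
$$[\,|q_1|,|q_3|\,]=\pm|q_1q_3|,\qquad \delta|q_1q_3q_5|=\pm|q_3|\wedge|q_1q_5|.$$
Commutative augmentations are given by $t=\pm1$ and $K=\pm1$ for fixed signs, where $K$ is the upper left entry of $X(q_1)\cdots X(q_5)$. At $q_4=0$ we have $K=q_1+(1+q_1q_2)(q_3+q_5)$, which can generically be solved for $q_2$. So $q_1,q_3,q_5$ are algebraically independent on the augmentation variety, and both classes are nonzero.

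## 8. One open string

Adjoin a loop $z$ of degree zero at one vertex, with half-edges $z^-<z^+$ placed before all others. Put $\nu=zf_z-f_zz$, and let $t$ be the base point variable at that vertex. In Lemma 4.1, replace the conditions on $\xi(t)$ and $\theta$ by
$$\xi(t)=t\nu,\qquad \xi(z)=-\nu z,\qquad \theta=\mathsf df-|\mathsf dz\,f_z|-\tfrac12|\mathsf dt\,\nu t^{-1}|.$$
By (4.4), these force $c^{\rm before}=tf_t$ and $c^{\rm after}=f_tt-\nu$. So Lemma 4.1 and (4.5) hold with the string operations of the enlarged quiver. The prescribed values of $\xi(t)$ and $\xi(z)$ are those given by (3.1).

All our morphisms fix $t$ and do not involve $z$. They therefore preserve these conditions, and the proofs of Theorems A–C apply unchanged.

The operator $\mathbf D$ and all the morphisms preserve the number of letters $z$. For a knot, the part linear in $z$ is thus an invariant complex $\mathcal A\,\widehat\otimes\,\mathbf S$. Its quotient by the terms with $k+2g\ge2$ is $\mathcal A\oplus(\mathcal A\otimes\mathfrak g)$. This quotient uses the same curves and string operation as Dukic's complex, with constant loops set to zero.

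## 9. Saddles and fillings

In this section gradings are taken modulo $2$.

**Plats with bands.** Let $L$ be an oriented surface obtained from $\Lambda_+\times[0,1]$ by attaching bands to its bottom boundary. Suppose the new bottom boundary is identified with a Legendrian plat $\Lambda$. Shrink each side of a band to a marked point of $\Lambda$.

Use the quiver whose vertices are the components of $\Lambda_+$. Its arrows are the loops $t_i$, the crossings of $\Lambda$, and an invertible even arrow $s$ for each band. Order the half-edges along $\Lambda_+$. The two sides of a band carry labels $\pm s$ and $\pm s^{-1}$, and give diagonal factors just as base points do.

The equations at these two factors are those computed in (6.2). They say that $c$ drops by $\mu_{s^\pm}$ across the feet of the band, and that $\xi(s)=\xi_f^{\rm str}(s)$. Hence Lemma 4.1 and (4.5) hold, with $\partial s=0$. The new marked points move along $\Lambda$ as base points do, and nothing else in Sections 4–7 changes. We obtain a dg involutive Lie bialgebra $\mathfrak g(\Lambda;L)$, invariant up to quasi-isomorphism under isotopy of $\Lambda$.

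**Proposition 9.1.** *Suppose an oriented saddle has top $\Lambda$ and bottom $\Lambda'$. For suitable plats, there is a map of dg involutive Lie bialgebras $\mathfrak g(\Lambda;L)\to\mathfrak g(\Lambda';L\cup\text{band})$, induced by a dg algebra map that fixes the $t_i$.*

*Proof.* Consider the local front formed by two strands, a left cusp below them, the word $\sigma_2\sigma_1\sigma_3^j\sigma_2$, and a right cusp in positions $3,4$.

For $j=1$, type II moves turn it into a right cusp facing a left cusp. This is the bottom of the saddle. For $j=2$, the word is $\sigma_2\sigma_3\cdot\sigma_1\cdot\sigma_3\sigma_2$. Two type II moves and a type I move turn it into two parallel strands, which form the top of the saddle. So the saddle attaches a band at the second crossing of $\sigma_3^2$. This crossing is even because the saddle is oriented.

Complete both fronts to plats in the same way, and apply (6.1) at that crossing. The lower triangular factor is absorbed by the preceding crossing. The upper triangular factor is pushed to the right end, where its potential vanishes. The diagonal factor supplies the two sides of the new band. This is a strict morphism. ∎

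*Proof of Theorem D.* Move all minima of $L$ to the bottom and remove them. This leaves a surface $L^\circ$ whose bottom boundary is a standard unlink $O$. Theorem B and Proposition 9.1 give a zigzag from $\mathfrak g(\Lambda)$ to $\mathfrak g(O;L^\circ)$. Its backward arrows are isomorphisms or adjoin pairs $y,\partial y$. They have dg algebra retractions, which induce their inverses on homology.

Take the plat of $O$ with empty front word. It has one crossing $q_j$ on each component, and no polygon with two positive corners. So its bracket and cobracket are the string operations. Moreover, after moving the marked points, $\partial q_j=\pm1\pm\gamma_j$, where $\gamma_j$ is the $j$th bottom boundary loop of $L^\circ$.

Send each $q_j$ to zero. By (3.3) and Proposition 3.2, this is a Lie bialgebra map to the Goldman–Turaev bialgebra of $L^\circ$.

Since $L$ has no closed component, the $\gamma_j$ are independent in $H_1(L^\circ;\mathbb Z/2)$. We can therefore change the signs of the remaining arrows so that the inclusion $L^\circ\subset L$ sends every $\partial q_j$ to zero. Both the sign change and the inclusion preserve the Goldman–Turaev operations. Composing with the zigzag gives the required map. ∎
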